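\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Curvature quotient equations]{Curvature quotient equations with a
right-hand side depending on the normal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 53C42}
\keywords{curvature estimates, curvature quotients, curvature measures,
two-point maximum principle}

\begin{abstract}
We characterize the functions $f$ for which starshaped admissible solutions of
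$(\sigma_k/\sigma_l)^{1/(k-l)}=\varphi(x)f(x,\nu)$, $1\le l<k\le n$, satisfy
curvature estimates for all positive $\varphi$: the extension of $f$ that is
homogeneous of degree $1$ in $\nu$ has to be convex in $\nu$. It follows that
the curvature measure type equation
$\sigma_k/\sigma_l=\spd x\nu^p|x|^{-q}\varphi(x/|x|)$, $q>p+k-l$, is solvable
for all smooth positive $\varphi$ if and only if $p\le0$ or $p=k-l$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M\subset\R^{n+1}$, $n\ge2$, be a closed hypersurface with exterior normal
$\nu$, second fundamental form $h$ and principal curvatures
$\ka_1\ge\dots\ge\ka_n$. We fix integers $1\le l<k\le n$ and consider the
curvature function
\begin{equation}
F=\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}}
\qquad\text{in}\quad \Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},
\end{equation}
where the $\sigma_m$ are the elementary symmetric polynomials. We call $M$
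\emph{admissible} if $\ka\in\Gamma_k$ everywhere, and \emph{starshaped} if it
is a radial graph over $S^n$ with $\spd x\nu>0$. The problem is to decide for
which positive functions $f$ a $C^1$-estimate for starshaped admissible
solutions of
\begin{equation}\label{eq}
F(\ka)=f(x,\nu)
\end{equation}
implies a curvature estimate.

For $f=f(x)$ the theory goes back to Caffarelli, Nirenberg and Spruck
\cite{cns}; the quotients are covered by the estimates of Sheng, Urbas and Wang
\cite{suw} and Gerhardt \cite{ge}. A dependence on $\nu$ occurs when curvature
measures are prescribed. That problem, in which $l=0$, was solved by Guan, Li
and Li \cite{gll}, who asked whether the estimate holds for $l=0$ and arbitrary
$f$. Affirmative answers are known for $k=2$ and for convex solutions
\cite{grw}, and for $k\ge n/2$ \cite{yan}; see also \cite{yang}. For the
quotients, on the other hand, Guan, Ren and Wang \cite{grw} found right-hand
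sides for which the estimate is false. To our knowledge it has remained open
which $f$ are allowed when $l\ge1$, even for the right-hand side of the
curvature measure problem.

We always extend $f$ to
\begin{equation}
\U=\{(x,\nu)\in\R^{n+1}\times\R^{n+1}\colon \spd x\nu>0\}
\end{equation}
as a function that is positively homogeneous of degree $1$ in $\nu$. The answer
is the following condition.

\begin{assumption}\label{ass}
The function $0<f\in C^1(\U)$ is homogeneous of degree $1$ and convex with
respect to $\nu$.
\end{assumption}

Convexity in the gradient is a classical hypothesis, cf.\ \cite{iv}. If
$f_{\nu\nu}$ is uniformly positive on $\nu^\perp$, as it is for $f=f(x)|\nu|$,
then the equation for $\ka_1$ contains a good term of order $\ka_1^2$, and the
arguments of \cite{suw,ge} apply. Assumption~\ref{ass} allows this term to
vanish, and there is no obvious substitute, since for a quotient both
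$\sum F_i$ and $\sum F_i\ka_i^2$, $F_i=\pa F/\pa\ka_i$, may stay bounded while
$\ka_1\to\infty$. For $k=n$ and $f=f(\nu)$ the assumption is the condition of
Guan and Ma \cite{gm} for the Christoffel--Minkowski problem. They reach the
borderline case by a constant rank theorem on the Gauss sphere, which requires
$M$ to be convex.

Recently, interior estimates have been obtained for Hessian quotient equations
\cite{qy,inh} and for the curvature equation $\sigma_k/\sigma_{k-2}=1$
\cite{hm}. The result closest to ours appears to be \cite{gen}, which gives an
interior estimate for $(\sigma_n/\sigma_{n-1})(\Delta u\,I-D^2u)=f(x,u,Du)$ with
$f\in C^2$ convex in $Du$, and an example showing that convexity cannot be
dropped. Purely interior estimates are not available when $k-l\ge3$. Our results
are global and hold for all $k$ and $l$.

For $0<\theta\le1$ let
\begin{equation}
\U_\theta=\{(x,\nu)\in\U\colon |\nu|=1,\ \spd x\nu\ge\theta,\
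|x|\le\theta^{-1}\}.
\end{equation}
A starshaped hypersurface is called \emph{$\theta$-starshaped} if
$(x,\nu(x))\in\U_\theta$ at all its points. This is the form in which we use
$C^1$-estimates.

\begin{thm}\label{T1}
Let $f$ satisfy Assumption~\ref{ass}, and let $M\in C^3$ be a
$\theta$-starshaped admissible solution of \eqref{eq}. Then
\begin{equation}
|\ka_i|\le c,
\end{equation}
where $c$ depends only on $n$, $\theta$, and bounds for $f$, $1/f$ and $|Df|$ on
$\U_{\theta/2}$.
\end{thm}

No second derivatives of $f$ enter the estimate. The assumption is preserved
when $f$ is multiplied by a positive function of $x$, and it is necessary if
such factors are to be allowed.

\begin{thm}\label{T2}
Let $0<f\in C^\infty(\U)$ be homogeneous of degree $1$, but not convex, with
respect to $\nu$. Then there are $\theta>0$, functions $\varphi_j$ converging in
$C^\infty(S^n)$ to a positive limit, and smooth, strictly convex,
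$\theta$-starshaped solutions $M_j$ of
\begin{equation}
F=\varphi_j(x/|x|)f(x,\nu)
\end{equation}
such that $\max_{M_j}\ka_1\to\infty$.
\end{thm}

The two theorems determine when the equation
\begin{equation}\label{meas}
\frac{\sigma_k}{\sigma_l}=\frac{\spd x\nu^p}{|x|^q}\,
\varphi\Big(\frac x{|x|}\Big),\qquad p,q\in\R,\quad q>p+k-l,
\end{equation}
can be solved for all data.

\begin{thm}\label{T3}
If $p\le0$ or $p=k-l$, then \eqref{meas} has exactly one smooth starshaped
admissible solution for every $0<\varphi\in C^\infty(S^n)$. For every other $p$
there is a function $0<\varphi\in C^\infty(S^n)$ for which \eqref{meas} has no
starshaped admissible solution of class $C^2$.
\end{thm}

\begin{rem}
For $p=1$ and $q=n+1$, equation \eqref{meas} prescribes the radial projection to
$S^n$ of the measure $(\sigma_k/\sigma_l)\,d\mathcal H^n$ on $M$. This quotient
version of the problem in \cite{gll} is therefore solvable for all $\varphi$ if
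and only if $l=k-1$. The range $p\le0$ is also accessible to the methods of
\cite{suw,ge}; the isolated exponent $p=k-l$ is the borderline case, in which
$f$ is linear in $\nu$.
\end{rem}

To prove Theorem~\ref{T1} we apply the maximum principle twice to functions of
two points of $M$, built from $\spd{x-y}{\nu(x)}$. The first application gives a
one-sided H\"older estimate for the normal, the second the curvature estimate.
This quantity, and the identification of two tangent spaces by a reflection,
come from the non-collapsing estimates of Andrews, Langford and McCoy
\cite{alm}; additional good terms from varying the second point were exploited
by Brendle \cite{br}. The use of a concave function of the distance to obtain
second derivative estimates is found in \cite{hlt}, and, combined with the
integration of a directional ellipticity bound for quotients, in \cite{inh}. As
in \cite[Section 2]{ge}, we dominate $\sum F_i\ka_i^2$ and $\sum F_i$ by adding
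a decreasing function of $\spd x\nu$ and a strictly convex function of $x$. The
main difficulty is that the two tangent spaces may form a large angle. It is
dealt with in Section~\ref{S4}.

\section{The curvature quotients}\label{S2}

In this section $c$ depends only on $n$, and $a\approx b$ means
$c^{-1}a\le b\le ca$. Set $q_m=\sigma_m/\sigma_{m-1}$, with $\sigma_0=1$ and
$\sigma_{n+1}=0$, and let $(\ka|i)$ be $\ka$ with the $i$-th component deleted.

We use the following standard facts, cf.\ \cite[Section 2]{hs} and
\cite[Chapter XV]{li}. If $\ka\in\Gamma_m$, then $(\ka|i)\in\Gamma_{m-1}$. Hence
$\ka_m+\dots+\ka_n>0$, and
\begin{equation}\label{2.1}
\ka_m>0,\qquad \ka_n\ge-(n-m)\ka_m.
\end{equation}
The function $q_m$ is monotone and concave in $\Gamma_m$, so that
$0\le\pa_1q_m\le\dots\le\pa_nq_m$, and it satisfies
\begin{equation}\label{2.2}
\sum_i\pa_iq_m\le n,\qquad
\sum_i\ka_i^2\,\pa_iq_m=q_m\big(mq_m-(m+1)q_{m+1}\big).
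\end{equation}
Newton's inequality gives
\begin{equation}\label{2.3}
(m+1)q_{m+1}\le(1-\tfrac1n)\,m\,q_m\qquad\text{in }\Gamma_m.
\end{equation}

A symmetric matrix is called admissible if its eigenvalues lie in $\Gamma_k$,
and $|\cdot|$ denotes the operator norm. On admissible matrices $F$ is strictly
monotone, concave and homogeneous of degree $1$, and it extends continuously by
zero to the boundary of the cone. In particular,
\begin{equation}\label{conc}
F^{ij}(h)Y_{ij}\ge F(Y)\qquad\text{for admissible }h,Y.
\end{equation}

\begin{lem}\label{L2.1}
For $\ka\in\Gamma_m$, $1\le m\le n$, there holds
\begin{equation}\label{2.5}
\pa_iq_m\approx\frac{\ka_m^2}{\ka_m^2+\ka_i^2},\qquad
q_m(q_m-q_{m+1})\approx\ka_m^2,\qquad q_m\le c\ka_m.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{2.3}, both $mq_m-(m+1)q_{m+1}$ and $q_m-q_{m+1}$ are comparable to
$q_m+|q_{m+1}|$. In view of \eqref{2.2} the first relation therefore implies the
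other two. We prove it by induction on $m$, for all $n$ simultaneously. For
$m=1$ it follows from \eqref{2.1}.

Let $m\ge2$, $i\le m$, $a=q_{m-1}(\ka|i)$ and $a'=q_m(\ka|i)$. Then
\[
q_m=\frac{a(\ka_i+a')}{\ka_i+a},\qquad
\pa_iq_m=\frac{a(a-a')}{(\ka_i+a)^2}.
\]
By the induction hypothesis $a(a-a')\approx\lambda^2$ and $0<a\le c\lambda$,
where $\lambda$ is the $(m-1)$-th largest component of $(\ka|i)$. If $i<m$, then
$\lambda=\ka_m\le\ka_i$, and $\pa_iq_m\approx\ka_m^2/\ka_i^2$. If $i=m$, then
$\lambda=\ka_{m-1}\ge\ka_m$, and $\pa_mq_m\ge c^{-1}$. Thus
$c^{-1}\le\pa_iq_m\le n$ for all $i\ge m$, which by \eqref{2.1} is the assertion
for these indices.
\end{proof}

For an admissible $h$ and a unit vector $\tau$ we write, in an orthonormal
eigenbasis of $h$,
\begin{equation}
Q=\sum_iF_i\ka_i^2,\qquad F^{\tau\tau}=\sum_iF_i\tau_i^2.
\end{equation}

\begin{lem}\label{L2.2}
For admissible $h$ and unit vectors $\tau$, $E$ there holds
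\begin{gather}
Q\le c|h|^2F^{\tau\tau},\qquad Q\le c\sum_iF_i\ka_i^2(1-\tau_i^2),\label{Q}\\
F^{\tau\tau}\ge\frac1c\,\frac{F^2\spd\tau E^4}{F|h|+\max(h(E,E),0)^2}.
\label{ell}
\end{gather}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Fi}
F_i=\frac F{k-l}\sum_{m=l+1}^k\frac{\pa_iq_m}{q_m},
\end{equation}
and only $m\ge2$ occurs because $l\ge1$. By Lemma~\ref{L2.1},
$\ka_i^2\pa_iq_m\le c\ka_m^2$ for all $i$, while
$\ka_i^2\pa_iq_m\approx\ka_m^2$ for $i=1,2$. Hence $Q\le cF_i\ka_i^2$ for
$i=1,2$. This gives \eqref{Q}, since $F_1=\min F_i$ and
$\min(\tau_1^2,\tau_2^2)\le\frac12$.

Let $\lambda=n\ka_{l+1}$. By \eqref{2.3} and \eqref{2.5},
$F\le q_{l+1}\le c\lambda$. By \eqref{2.1}, the matrix $B=h+\lambda I$ is
positive definite and $(\ka_i+\lambda)^2\approx\ka_i^2+\lambda^2$. The term
$m=l+1$ in \eqref{Fi} yields $cF_i\ge F\lambda(\ka_i+\lambda)^{-2}$. Therefore
\[
cF^{\tau\tau}\ge F\lambda|B^{-1}\tau|^2\ge F\lambda\spd{B^{-1}\tau}\tau^2
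\ge\frac{F\lambda\spd\tau E^4}{B(E,E)^2}.
\]
Finally, $B(E,E)^2/\lambda\le c|h|+c\max(h(E,E),0)^2/F$.
\end{proof}

The next lemma improves \eqref{conc}, at the cost of a term in one direction.

\begin{lem}\label{L2.3}
There is $\e_0=\e_0(n)>0$ such that, for admissible $h$ and $Y$ with
$|Y|\le3nK$ and every unit vector $\tau$,
\begin{equation}\label{2.10}
F^{ij}(h)\big(Y+K\tau\otimes\tau-\e_0K^{-1}Y^2\big)_{ij}
\ge\tfrac12F(Y)+\tfrac12F(Y+K\tau\otimes\tau).
\end{equation}
\end{lem}

\begin{proof}
Let $Y_t=Y+t(K\tau\otimes\tau-2\e_0K^{-1}Y^2)$, $0\le t\le1$, where
$12n\e_0\le1$. Then $|Y_t|\le cK$, and the identity
$Y_te-tK\spd\tau e\tau=(I-2t\e_0K^{-1}Y)Ye$ shows that
\[
|Ye|\le2|Y_te|+2K|\spd\tau e|\qquad\text{for all }e.
\]
As long as $Y_t$ is admissible, we deduce from \eqref{Q} that
\[
F^{ij}(Y_t)(Y^2)_{ij}\le8Q(Y_t)+8K^2F^{\tau\tau}(Y_t)
\le cK^2F^{\tau\tau}(Y_t).
\]
Thus $F(Y_t)$ is nondecreasing if $\e_0$ is small, and $Y_t$ cannot reach the
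boundary of the cone. Hence $Y_1$ is admissible and $F(Y_1)\ge F(Y)$. Now apply
\eqref{conc} to $Y_1$ and to $Y+K\tau\otimes\tau$, and take the mean.
\end{proof}

\section{A two-point inequality}\label{S3}

In Sections \ref{S3}--\ref{S5} the hypotheses of Theorem~\ref{T1} are in force,
and $c$ denotes constants that depend only on the quantities listed there. For
distinct $x,y\in M$ we write $\nu=\nu(x)$, $\bar\nu=\nu(y)$, and
\begin{equation}
z=y-x,\quad d=|z|,\quad \xi=\frac zd,\quad s=-\spd\xi\nu,\quad K=\frac sd.
\end{equation}
The second fundamental form at $y$ is $\bar h$. The quantities $\ka_i$, $F_i$,
$Q$, $F^{\tau\tau}$ and the principal directions $e_i$ refer to $x$.

Let $\Psi=\Psi(x,\nu,z)$ be smooth on an open subset of $(\R^{n+1})^3$, and
suppose that
\[
w(x,y)=\Psi(x,\nu(x),y-x)
\]
has a local maximum on $M\times M$ at a pair with $0<d<\theta/2$. Then
\begin{equation}
\Psi_z=-\mu\bar\nu
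\end{equation}
for some $\mu\in\R$. Assume that
\begin{equation}\label{hyp}
\spd{\Psi_z}x<0\qquad\text{and}\qquad\bar\nu\ne\nu.
\end{equation}
Since $\spd x{\bar\nu}\ge\theta/2$, we have $\mu>0$ and $\bar\nu\ne-\nu$. Define
$b\in(0,\pi)$, a unit vector $\tau\in T_xM$, and $\bar\tau$, $\zeta$ by
\begin{equation}
\bar\nu=\cos b\;\nu+\sin b\;\tau,\qquad
\bar\tau=\cos b\;\tau-\sin b\;\nu,\qquad\zeta=\tau+\bar\tau.
\end{equation}
The map $Re=e-\spd e\tau\zeta$ is an isometry from $T_xM$ onto $T_yM$. It fixes
the intersection of these spaces, and $R\tau=-\bar\tau$. We set
\begin{equation}
Y(e,e')=\bar h(Re,Re'),
\end{equation}
so that $Y$ is admissible and $F(Y)=f(y,\bar\nu)$.

\begin{lem}\label{L3.1}
Let $\delta_1,\dots,\delta_n\in T_xM$ be orthogonal to $\tau$, and let
$V_i=(e_i,\ka_ie_i,\delta_i-\tau_i\zeta)$. Then
\begin{gather}
\spd{\Psi_x+\ka_i\Psi_\nu+\mu\bar\nu}{e_i}=0,\label{first}\\
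\mu\bar h\le-\Psi_{zz}\quad\text{on }T_yM,\label{yy}
\end{gather}
and
\begin{multline}\label{main}
\mu\Big\{\sum_iF_iY(e_i+\delta_i,e_i+\delta_i)-F(Y)\Big\}
+\sum_iF_iD^2\Psi(V_i,V_i)-\spd{\Psi_\nu}\nu Q\\
\le c\,(|\Psi_x|+|\Psi_\nu|+\mu d).
\end{multline}
\end{lem}

\begin{proof}
The first order condition in $x$ is \eqref{first}, and the second order
condition in $y$ is \eqref{yy}.

Move $x$ and $y$ along geodesics of $M$ with velocities $e_i$ and
$R(e_i+\delta_i)$. Then $(x,\nu,z)$ has velocity $V_i$, and the Gau{\ss} formula
and the Weingarten and Codazzi equations give
\[
\ddot x=-\ka_i\nu,\qquad
\ddot y=-Y(e_i+\delta_i,e_i+\delta_i)\bar\nu,\qquad
\ddot\nu=\sum_jh_{ii;j}e_j-\ka_i^2\nu.
\]
With $\Xi=\Psi_x+\mu\bar\nu$ we obtain
\begin{multline*}
0\ge D^2\Psi(V_i,V_i)+\mu Y(e_i+\delta_i,e_i+\delta_i)
-\ka_i^2\spd{\Psi_\nu}\nu\\
-\ka_i\spd\Xi\nu+\sum_jh_{ii;j}\spd{\Psi_\nu}{e_j}.
\end{multline*}
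We multiply by $F_i$ and sum. Equation \eqref{eq} and the homogeneities imply
\[
\sum_iF_i\ka_i=\spd{f_\nu}\nu,\qquad
\sum_iF_ih_{ii;j}=\spd{f_x}{e_j}+\ka_j\spd{f_\nu}{e_j}.
\]
By \eqref{first}, the last two terms therefore contribute
\[
-\spd\Xi{f_\nu}+\sum_j\spd{f_x}{e_j}\spd{\Psi_\nu}{e_j}
\ge-\mu\spd{f_\nu}{\bar\nu}-c(|\Psi_x|+|\Psi_\nu|).
\]
Assumption~\ref{ass}, which is used only here, gives
\[
\spd{f_\nu(x,\nu)}{\bar\nu}\le f(x,\bar\nu)\le f(y,\bar\nu)+cd=F(Y)+cd.\qedhere
\]
\end{proof}

We shall use the weight
\begin{equation}\label{Phi}
\Phi(x,\nu)=\tfrac12|x|^2-\spd x\nu,
\end{equation}
which satisfies
\begin{equation}\label{weight}
\sum_iF_iD^2\Phi(V_i,V_i)-\spd{\Phi_\nu}\nu Q
=\sum_iF_i-2f+\spd x\nu Q\ge\theta\Big(\sum_iF_i+Q\Big)-c.
\end{equation}
For small $s$ we need the precise coefficients in Lemma~\ref{L3.1}.

\begin{lem}\label{L3.2}
Suppose that $\Psi=g(s)-\psi(d)+A\Phi$ near the maximum point, where $A\ge0$.
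Assume that, at this point, $0<s\le\theta^2/4$, $g'>0$, and
\begin{equation}
\begin{gathered}
\beta:=1+\frac{d\psi'}{sg'}\in[1,2],\qquad
\eta:=-\frac{d\psi'+d^2\psi''}{sg'}\in[0,1],\\
\omega:=\max\Big(0,-\frac{sg''}{g'}\Big)\le1.
\end{gathered}
\end{equation}
Then \eqref{hyp} is satisfied, and
\begin{gather}
|(\ka_i-\beta K)\tau_i|\le cA(1+|\ka_i|)/g',\label{n1}\\
|Y|\le3nK,\qquad Y(\tau,\tau)\le5(\beta-1)K.\label{n2}
\end{gather}
Moreover, with a number $\mu_0\in[\frac12,1]$,
\begin{equation}\label{n3}
\begin{aligned}
&\mu_0\Big\{\sum_iF_iY(e_i+\delta_i,e_i+\delta_i)-F(Y)\Big\}
+(4+4\eta-cs^2)KF^{\tau\tau}\\
&\qquad-2\sum_iF_i\big(\ka_i\spd{\delta_i}{e_i}+K|\delta_i|^2\big)\\
&\le\frac\omega K\sum_iF_i\tau_i^2\big(\ka_i-(2-\beta)K\big)^2
+\frac{cs^2}KQ+c\Big(1+\frac A{g'}\Big)d.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $s_z=-(\nu+s\xi)/d$ and $s_\nu=-\xi$, we have
\[
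\Psi_z=-\frac{g'}d(\nu+\beta s\xi),\qquad\Psi_\nu=-g'\xi+A\Phi_\nu.
\]
As $\spd{\nu+\beta s\xi}x\ge\theta/2$ and $0<s<1$, \eqref{hyp} follows.
Furthermore,
\[
\mu=\frac{g'\mu_0}d,\qquad\mu_0\bar\nu=\nu+\beta s\xi,\qquad
\mu_0^2=1-\beta(2-\beta)s^2\in[\tfrac{15}{16},1],
\]
and hence
\[
\xi=\sqrt{1-s^2}\,\tau-s\nu,\qquad
\zeta=(2+O(s^2))\tau-(\beta s+O(s^3))\nu.
\]
Equation \eqref{first} reads
$g'\sqrt{1-s^2}\,(\ka_i-\beta K)\tau_i=A\spd{\Phi_x+\ka_i\Phi_\nu}{e_i}$, which
gives \eqref{n1}. We also note that
\begin{equation}\label{psi}
\frac{\psi'}{g'}=(\beta-1)K,\qquad-\frac{d\psi''}{g'}=(\beta-1+\eta)K,\qquad
\frac{dg''}{g'}\ge-\frac\omega K.
\end{equation}

Let $e\in T_yM$ be a unit vector and $a=\spd\xi e$. Then
\[
\spd{s_z}e=(\beta-1)Ka,\qquad-d\,s_{zz}(e,e)=2(\beta-1)Ka^2+K(1-a^2),
\]
so that \eqref{yy} and \eqref{psi} imply
\[
\mu_0\bar h(e,e)\le\beta K(1-a^2)+2(\beta-1)Ka^2\le2K.
\]
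For $e=\bar\tau$ we have
$1-a^2=\spd\xi{\bar\nu}^2=(\beta-1)^2s^2/\mu_0^2\le\beta-1$. Since $\bar h$ has
positive trace, \eqref{n2} follows.

Next we differentiate $d$ and $sd=-\spd z\nu$ along the straight line with
direction $V_i$. The vector $\delta_i$ is orthogonal to $\nu$, $\xi$ and
$\zeta$, and therefore
\begin{align*}
\dot d&=-(2+O(s^2))\tau_i,&
(sd)^{\boldsymbol\cdot}&=-\tau_i\sin b-\ka_i\tau_id\sqrt{1-s^2},\\
d\,\ddot d&=|\delta_i|^2+O(s^2)\tau_i^2,&
(sd)^{\boldsymbol{\cdot\cdot}}&=(4+O(s^2))\ka_i\tau_i^2
-2\ka_i\spd{\delta_i}{e_i}.
\end{align*}
Consequently,
\begin{align*}
\dot s&=\tau_i\big\{(2-\beta)K-\ka_i+O(s^2)(K+|\ka_i|)\big\},\\
d\,\ddot s&=4(2-\beta)K\tau_i^2-2\ka_i\spd{\delta_i}{e_i}-K|\delta_i|^2
+O(s^2)(K+|\ka_i|)\tau_i^2.
\end{align*}
Combining these formulas with \eqref{psi}, we find
\begin{multline*}
\frac d{g'}D^2\big(g(s)-\psi(d)\big)(V_i,V_i)\ge4(1+\eta)K\tau_i^2
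-\frac\omega K\big(\ka_i-(2-\beta)K\big)^2\tau_i^2\\
-2\ka_i\spd{\delta_i}{e_i}-\beta K|\delta_i|^2
-cs^2\Big(K+\frac{\ka_i^2}K\Big)\tau_i^2.
\end{multline*}
Now multiply \eqref{main} by $d/g'$, and use \eqref{weight} and
$d\spd{s_\nu}\nu=s^2/K$. This proves \eqref{n3}.
\end{proof}

\section{A H\"older estimate}\label{S4}

\begin{prop}\label{P}
There is $0<\gamma\le\frac14$, depending only on the quantities in
Theorem~\ref{T1}, such that
\begin{equation}\label{holder}
s\le c\,d^{2\gamma}\qquad\text{for all distinct }x,y\in M.
\end{equation}
\end{prop}

\begin{proof}
It suffices to consider the set $\mathcal D$ of pairs with $s>0$ and
$0<d\le\theta/2$. Write $\hat x=x/|x|$. The radial function of $M$ has a
controlled Lipschitz constant, so $d\le c|\hat x-\hat y|$. In $\mathcal D$ the
angle between $x$ and $y$ is acute, and the component of $z$ orthogonal to $x$
has length $|y|\sin\angle(x,y)\ge c^{-1}|\hat x-\hat y|$. Thus
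\[
1-\spd\xi{\hat x}^2\ge c_0\qquad\text{in }\mathcal D,
\]
where $c_0=c_0(\theta)>0$.

As a function of $z$, $s$ has a critical point at $\xi=-\nu$, which we remove as
follows. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=0$ for
$s\le\theta^2/4$ and $\chi(s)=2/c_0$ for $s\ge\theta^2/2$, and set
\begin{equation}
\Theta(x,\nu,z)=s+\chi(s)\big(1-\spd\xi{\hat x}\big).
\end{equation}
In $\mathcal D$ we have $s\le\Theta\le cs$ and
\begin{equation}\label{Thz}
\begin{aligned}
-d\spd{\Theta_z}{\hat x}
&=\big\{1+\chi'(s)(1-\spd\xi{\hat x})\big\}\spd{\nu+s\xi}{\hat x}
+\chi(s)\big(1-\spd\xi{\hat x}^2\big)\\
&\ge\theta^2/2.
\end{aligned}
\end{equation}
Indeed, $\spd{\nu+s\xi}{\hat x}\ge\theta^2-s$, which settles the case
$s\le\theta^2/2$. Otherwise the first term is at least $-1$ and the second at
least $2$.

We define
\begin{gather}
w=g(\Theta)-\alpha\log d+A\Phi,\\
g(t)=t_1\log t+\frac{t^{1-\e}}{1-\e}+\frac{e^{Nt}}N.
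\end{gather}
The constants $0<\e\le\frac14$, $N\ge1$, $A\ge1$, $0<t_1\le1$ and
$0<\alpha\le t_1/2$ will be fixed in this order. A threshold
$0<s_0\le\theta^2/8$ will be fixed together with $\e$. Observe that
\begin{equation}\label{g}
g'=\frac{t_1}t+t^{-\e}+e^{Nt}\ge1,\qquad-tg''\le\frac{t_1}t+\e t^{-\e}.
\end{equation}
Since $g(\Theta)\ge t_1\log s$, an a priori upper bound for $w$ implies
\eqref{holder} with $2\gamma=\alpha/t_1$.

We have $s\le c_Md$ with a constant depending on $M$. Hence $w\to-\infty$ as
$s\to0$, and $w$ attains its maximum in $\mathcal D$. If $K\le1$ or $d=\theta/2$
at the maximum point, then $w$ is a priori bounded. We therefore assume $K\ge1$
and $d<\theta/2$, and we only have to bound $d$ from below.

We claim that, for small $\alpha$, there are a unit vector $E\in T_xM$ and a
constant $C$, which may depend on $\e,s_0,N,A,t_1$ but \emph{not on $\alpha$},
such that
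\begin{gather}
|Y|\le CK,\qquad Y(E,E)\le C\alpha K,\qquad|\spd E\tau|\ge C^{-1},\label{c1}\\
F(Y+C^{-1}K\tau\otimes\tau)\le F(Y)+Cd.\label{c2}
\end{gather}
Suppose this is known, and let $\alpha\le C^{-1}$. We apply \eqref{ell} to
$Y+t\tau\otimes\tau$ and integrate over $0\le t\le\alpha K$. This yields
\[
\frac{\alpha K}{K+\alpha^2K^2}\le C'd
\]
with $C'$ independent of $\alpha$. Since $Kd\le1$, we obtain
$\alpha\le C'(d+\alpha^2)$. Choosing $\alpha\le1/(2C')$ gives
$d\ge\alpha/(2C')$, as required. To prove the claim we distinguish two cases.

\medskip
\emph{Case} 1.\quad Suppose that $s\le s_0$. Then $\Theta=s$ near the maximum
point. By \eqref{g}, Lemma~\ref{L3.2} applies with $\psi=\alpha\log d$,
$\eta=0$ and
\[
0\le\beta-1\le\alpha/t_1\le\tfrac12.
\]
In particular, \eqref{n2} gives \eqref{c1} with $E=\tau$.

In \eqref{n3} we choose $\delta_i=-\e_1K^{-1}\ka_i(e_i-\tau_i\tau)$ with a small
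$\e_1>0$. Setting $T=\sum F_i\ka_i^2(1-\tau_i^2)$, we have
\[
-\sum_iF_i\ka_i\spd{\delta_i}{e_i}=\frac{\e_1T}K,\qquad
K\sum_iF_i|\delta_i|^2=\frac{\e_1^2T}K.
\]
Since $|Y|\le3nK$,
\[
Y(e_i+\delta_i,e_i+\delta_i)\ge Y(e_i,e_i)-\e_0K^{-1}|Ye_i|^2-cK|\delta_i|^2.
\]
With $\Delta=F(Y+K\tau\otimes\tau)-F(Y)\ge0$, Lemma~\ref{L2.3} then shows
\[
\sum_iF_iY(e_i+\delta_i,e_i+\delta_i)-F(Y)
\ge\frac\Delta2-KF^{\tau\tau}-\frac{c\e_1^2T}K.
\]
Thus $T/K$ occurs on the left-hand side of \eqref{n3} with a coefficient of at
least $2\e_1-c\e_1^2$. We fix $\e_1$ so that this is at least $\e_1$. By
\eqref{Q}, $\e_1T\ge2\e_2Q$ for a constant $0<\e_2\le1$. Next we fix $s_0$ so
that the quantities $cs^2$ in \eqref{n3} do not exceed $\min(\frac12,\e_2)$, and
we set $\e=\e_2/4$. None of these choices involves $N$, $A$, $t_1$ or $\alpha$.
We arrive at
\[
\frac\Delta4+\frac52KF^{\tau\tau}+\frac{\e_2Q}K
\le\frac\omega K\sum_iF_i\tau_i^2\big(\ka_i-(2-\beta)K\big)^2+cAd.
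\]
Hence \eqref{c2} follows once we show, for every $i$, that
\begin{equation}\label{bal}
\omega\tau_i^2\big(\ka_i-(2-\beta)K\big)^2\le\tfrac52K^2\tau_i^2+\e_2\ka_i^2.
\end{equation}

If $s\ge t_1/\e$, then $\omega\le2\e$ by \eqref{g}, and the left-hand side is at
most $4\e(K^2\tau_i^2+\ka_i^2)$. If $|\ka_i|\le K/2$, it is at most
$\frac94K^2\tau_i^2$. In the remaining case $g'\ge(\e/t_1)^\e$ and
$|\ka_i|\ge\frac12$. By \eqref{n1}, the left-hand side is then at most
\[
8(\beta-1)^2K^2\tau_i^2+2(\ka_i-\beta K)^2\tau_i^2
\le2K^2\tau_i^2+cA^2(t_1/\e)^{2\e}\ka_i^2.
\]
This proves \eqref{bal}, provided $t_1$ is small in terms of $A$.

\medskip
\emph{Case} 2.\quad Suppose that $s>s_0$, so that $s_0\le Kd\le1$. From now on
$c$ may depend on $s_0$, and $c_N$ may also depend on $N$. Neither depends on
$A$, $t_1$ or $\alpha$. For $N$ large we have, at the value $\Theta$,
\begin{equation}\label{gN}
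g''\ge\tfrac N4g',\qquad g'+g''\le c_N.
\end{equation}
The function $\Theta$ is homogeneous of degree $0$ in $z$. Hence
$\spd{\Theta_z}\xi=0$, and a derivative of $\Theta$ that is of order $j$ in $z$
is bounded by $cd^{-j}$. From
\begin{equation}\label{Pz}
-\mu\bar\nu=\Psi_z=g'\Theta_z-\alpha\xi/d
\end{equation}
and \eqref{Thz} we obtain, for small $\alpha$,
\[
\spd{\Psi_z}x<0,\qquad c^{-1}g'\le\mu d\le cg',\qquad
0<\spd{\bar\nu}\xi=\frac\alpha{\mu d}\le c\alpha.
\]
Since $\spd\nu\xi<0$, \eqref{hyp} holds. The identity
$\nu=\cos b\;\bar\nu-\sin b\;\bar\tau$ gives
\[
\sin b\,\spd{\bar\tau}\xi=s+\cos b\,\spd{\bar\nu}\xi\ge s_0/2
\]
for small $\alpha$. Both factors on the left are therefore at least $s_0/2$.

Let $\bar E$ be the normalized projection of $\xi$ onto $T_yM$, so that
$|\bar E-\xi|\le c\alpha$. We have $\Psi_{zz}(\xi,\xi)=\alpha d^{-2}>0$ and
$|\Psi_{zz}|\le c_Nd^{-2}$. By \eqref{yy},
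\[
\bar h\le c_N/d,\qquad\bar h(\bar E,\bar E)\le c_N\alpha/d.
\]
As $\bar h$ has positive trace, \eqref{c1} holds with $E=R^{-1}\bar E$.

We now take $\delta_i=0$ in Lemma~\ref{L3.1}. Since $\spd{\bar\nu}\zeta=\sin b$,
\eqref{Pz} implies $|\spd{\Theta_z}\zeta|\ge(cd)^{-1}$ for small $\alpha$. Thus
\begin{gather*}
D\Theta(V_i)^2\ge\frac{\tau_i^2}{cd^2}-c(1+\ka_i^2),\\
|D^2\Theta(V_i,V_i)|+|D^2\log d\,(V_i,V_i)|
\le c\Big(1+\ka_i^2+\frac{\tau_i^2}{d^2}\Big).
\end{gather*}
In view of \eqref{gN} we can fix $N$ so large that
\[
D^2\big(g(\Theta)-\alpha\log d\big)(V_i,V_i)
\ge\frac{\tau_i^2}{d^2}-c_N(1+\ka_i^2).
\]
Inserting this and \eqref{weight} into \eqref{main}, we get
\[
\mu\big\{F^{ij}Y_{ij}-F(Y)\big\}+\frac{F^{\tau\tau}}{d^2}
+(A\theta-c_N)\Big(\sum_iF_i+Q\Big)\le c_NA.
\]
Fix $A$ such that the third term is nonnegative. Dividing by $\mu$, where
$(cd)^{-1}\le\mu\le c_N/d$, and using \eqref{conc}, we obtain \eqref{c2}.
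\end{proof}

\section{Curvature estimates}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\bar\ka=\max_M\ka_1$. Then $|\ka_i|\le n\bar\ka$, and $\bar\ka\ge c^{-1}$
by \eqref{eq}. With $\gamma$ and $\mathcal D$ as in Section~\ref{S4}, consider
\begin{equation}
w=\log K+d^\gamma\qquad\text{in }\mathcal D.
\end{equation}
If $y$ tends to $x$ along a geodesic with unit tangent $e$ at $x$, then
$K=\frac12h(e,e)+O(d)$, uniformly on $M$, with a constant that may depend on
$M$. Hence $\limsup_{d\to0}w\le\log(\bar\ka/2)$. Since $\gamma<1$, the same
expansion shows that $w>\log(\bar\ka/2)$ somewhere. Thus $w$ attains its maximum
at a pair with $d>0$, and at this pair
\begin{equation}\label{5.2}
c^{-1}\le\bar\ka\le cK\le c/d.
\end{equation}
It remains to bound $d$ from below. We may assume that $d<\theta/2$ and, by
\eqref{holder}, that $s\le\theta^2/4$.

We apply Lemma~\ref{L3.2} with $g=\log$, $\psi=\log d-d^\gamma$, $A=0$ and
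$\delta_i=0$. Then
\[
\beta=2-\gamma d^\gamma,\qquad\eta=\gamma^2d^\gamma,\qquad\omega=1.
\]
By \eqref{n1}, $\ka_i=\beta K$ whenever $\tau_i\ne0$. The first term on the
right-hand side of \eqref{n3} therefore equals
$4(\beta-1)^2KF^{\tau\tau}\le4KF^{\tau\tau}$. Moreover, $Q\le cK^2F^{\tau\tau}$
by \eqref{Q} and \eqref{5.2}. We conclude that
\[
\mu_0\big\{F^{ij}Y_{ij}-F(Y)\big\}+(4\eta-cs^2)KF^{\tau\tau}\le cd.
\]
By \eqref{holder} we may assume $cs^2\le3\eta$, for otherwise $d$ is bounded
from below. Then \eqref{conc} yields
\[
F(Y+\eta K\tau\otimes\tau)-F(Y)\le cd.
\]
On the other hand, \eqref{ell} with $E=\tau$, together with \eqref{n2} and
$K\ge c^{-1}$, shows that the left-hand side is at least
$\eta/(cK)=\eta d/(cs)$. Hence
\[
\gamma^2d^\gamma=\eta\le cs\le cd^{2\gamma},
\]
which is the required lower bound for $d$.
\end{proof}

\begin{rem}\label{R}
Since $F$ vanishes on $\pa\Gamma_k$ and $f$ is bounded from below, the principal
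curvatures lie in a compact subset of $\Gamma_k$ that depends only on the same
quantities.
\end{rem}

\section{Proof of Theorem \ref{T2}}\label{S6}

By homogeneity, $\nu$ lies in the kernel of $f_{\nu\nu}(x,\nu)$. After a
rotation we may therefore assume that $(x_0,\nu_0)\in\U$, $\nu_0=e_{n+1}$, and
\begin{equation}
f_{11}:=f_{\nu\nu}(x_0,\nu_0)(e_1,e_1)<0.
\end{equation}
Let $f_0=f(x_0,\nu_0)$.

Let $H$ be the support function of a strictly convex hypersurface, extended to
be homogeneous of degree $1$, and let $v(y)=H(y,1)$, $y=(y_1,y')\in\R^n$. The
point with normal direction $(y,1)$ is $X=(Dv,v-\spd y{Dv})$. The principal
radii are the eigenvalues of $\sqrt{1+|y|^2}\,SD^2vS$, where
$S=(I+y\otimes y)^{1/2}$. Thus \eqref{eq} takes the form
\begin{equation}
\mathcal E[v]:=f\big(X,(y,1)\big)-G(SD^2vS)=0,\qquad
G=\Big(\frac{\sigma_{n-k}}{\sigma_{n-l}}\Big)^{\frac1{k-l}}.
\end{equation}
The function $G$ is homogeneous of degree $-1$. Because $l\ge1$, it is smooth
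and positive near the singular matrix $r_0=\operatorname{diag}(0,a,\dots,a)$,
$a>0$. We choose $a$ such that $G(r_0)=f_0$. A direct computation gives
$-DG(r_0)=\operatorname{diag}(a_1,\dots,a_n)$ with
\[
a_1=\frac{nf_0}{kla},\qquad a_2=\dots=a_n=\frac{f_0}{(n-1)a},
\]
so that $L=\sum a_i\pa_i^2$ is elliptic.

For a symmetric matrix $r$ near $r_0$, with lower right block
$r'=(r_{ij})_{i,j\ge2}$, set
\[
\Sigma(r)=r_{11}-\sum_{i,j\ge2}r_{1i}\,(r'^{-1})_{ij}\,r_{j1}.
\]
Then $r$ is positive definite if and only if $\Sigma(r)>0$.

\medskip
\emph{Step} 1.\quad We construct a polynomial $\bar v$ and a number $\lambda>0$
such that
\begin{equation}\label{6.3}
\mathcal E[\bar v]=O(|y|^3),\qquad\Sigma(D^2\bar v)=\lambda|y|^2+O(|y|^3).
\end{equation}
Let
\[
\tilde v=\spd{x_0}{(y,1)}+\Big(\frac a2+b_1y_1\Big)|y'|^2
+\sum_{j\ge2}b_jy_j^3.
\]
The cubic terms contribute $2b_1f_0a^{-1}y_1+6\sum_{j\ge2}a_jb_jy_j$ to the
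linear part of $\mathcal E[\tilde v]$. Hence the $b_j$ can be chosen such that
$\mathcal E[\tilde v]=\mathcal R+O(|y|^3)$ with a quadratic form $\mathcal R$.
On the $y_1$-axis we have $X=x_0$ and
\[
\mathcal E[\tilde v]=f(x_0,\nu_0+y_1e_1)-\frac{af_0}{a+2b_1y_1},
\]
so that $\pa_1^2\mathcal R=f_{11}-8b_1^2f_0/a^2$.

Set $\lambda=-f_{11}/(2\sum a_i)>0$, and choose a quartic form $P$ with
\[
\pa_1^2P=\lambda|y|^2+4b_1^2a^{-1}|y'|^2.
\]
Then $\pa_1^2(LP+\mathcal R)=0$. The operator $L$ maps the forms of degree $m+2$
in $y'$ onto those of degree $m$. By adding to $P$ a form
$y_1P_3(y')+P_4(y')$, which does not change $\pa_1^2P$, we can thus achieve
$LP+\mathcal R=0$. Let $\bar v=\tilde v+P$. Since
$\pa_1\pa_j\bar v=2b_1y_j+O(|y|^2)$ for $j\ge2$, both relations in \eqref{6.3}
hold.

\medskip
\emph{Step} 2.\quad We extend $\bar v$ to a smooth positive function $\bar H$ on
$S^n$ whose principal radii are positive except at $\nu_0$.

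Let $H_0$ be the function near $\nu_0$ that corresponds to $\bar v$. Choose
$\rho>0$ such that $H_0>0$ on the cap $\{|y|\le\rho\}$ and $D^2\bar v>0$ for
$0<|y|\le\rho$. Consider the convex hull of $X(\{|y|\le\rho\})$ and a small ball
about the origin. Since $\bar v$ is convex, its support function equals $H_0$ on
the cap. We mollify this support function by averaging over rotations close to
the identity, and add a small positive constant. The result is smooth and
positive, has positive radii, and is as close to $H_0$ as we wish in
$C^2(\{\rho/3\le|y|\le2\rho/3\})$. On this annulus the radii of $H_0$ are
bounded away from zero. Gluing the two functions there by a fixed cut-off gives
$\bar H$, with $\bar H=H_0$ for $|y|\le\rho/3$.

\medskip
\emph{Step} 3.\quad We correct $\bar v$ to a family of exact solutions near the
origin. For $v=\bar v+\delta^4U(y/\delta)$ and $z=y/\delta$, the expression
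$\mathcal E[v]$ is a smooth function of $(\delta,z,U,DU,D^2U)$, and by
\eqref{6.3} it equals $\delta^2LU+O(\delta^3)$. Hence $\delta^{-2}\mathcal E[v]$
extends smoothly to $\delta=0$, with value $LU$.

Let $U_0=\frac12(z_1^2-a_1z_2^2/a_2)$, so that $LU_0=0$. For small $\delta$ and
$|t|$, the implicit function theorem in $C^{2,1/2}(\bar B_1)$ provides a
solution $U=U_{\delta,t}$ of
\[
\delta^{-2}\mathcal E[v]=0\quad\text{in }B_1,\qquad
U=tU_0\quad\text{on }\pa B_1.
\]
It depends continuously on $t$ and satisfies
$|U_{\delta,t}-tU_0|_{C^2}\le c\delta$. By the Schauder estimates it is smooth
in $B_1$, with interior bounds independent of $t$.

Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put
$v_t=\bar v+\delta^4(\chi U_{\delta,t})(y/\delta)$. Then
\[
\delta^{-2}\Sigma(D^2v_t)=\lambda|z|^2+t\,\pa_1^2(\chi U_0)(z)+O(\delta),
\qquad|z|\le1.
\]
Fix a small $t_0>0$ with $t_0|D^2(\chi U_0)|\le\lambda/32$, and then a small
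$0<\delta<\rho/3$. Since $\pa_1^2U_0=1$, the last expression is positive for
$\frac14\le|z|\le1$ and $|t|\le t_0$. It is positive on $\bar B_1$ for $t=t_0$,
and negative at $z=0$ for $t=-t_0$.

Let $H_t$ be obtained from $\bar H$ by replacing $\bar v$ by $v_t$ in
$\{|y|<\delta\}$. For small $\delta$ these functions are uniformly positive.
There is $t_*\in(-t_0,t_0)$ such that all radii of $H_t$ are positive for
$t_*<t\le t_0$, while
\begin{equation}\label{6.4}
\text{a principal radius of $H_{t_*}$ vanishes at some point.}
\end{equation}
For $t_*<t\le t_0$, $H_t$ is the support function of a smooth strictly convex
hypersurface $M_t$. These hypersurfaces are $\theta$-starshaped with a common
$\theta$, and $\max_{M_t}\ka_1\to\infty$ as $t\downarrow t_*$.

Define $\varphi_t$ by $\varphi_t(x/|x|)=F/f$ on $M_t$. As a function of the
normal, $F/f$ is bounded from below and bounded in every $C^m$, uniformly in
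$t$, and it equals $1$ for $|y|\le\delta/2$. Outside $\{|y|<\delta/4\}$ the
radii are uniformly positive, so the differential of the map $\nu\mapsto x/|x|$
is uniformly invertible there. Hence the $\varphi_t$ are uniformly positive and
bounded in every $C^m(S^n)$. A suitable sequence $t_j\downarrow t_*$ has all the
required properties.\qed

\section{Proof of Theorem \ref{T3}}

Set
\[
a=\frac p{k-l},\qquad\e=\frac{q-p}{k-l}-1>0,\qquad
\phi=\varphi^{\frac1{k-l}}.
\]
Then \eqref{meas} is equation \eqref{eq} with
\begin{equation}\label{7.1}
f=\phi(\hat x)\,|x|^{-1-\e}\spd{\hat x}\nu^a|\nu|^{1-a}.
\end{equation}
By homogeneity, $f$ is convex in $\nu$ if and only if its restriction to the
hyperplane $\spd{\hat x}\nu=1$ is convex. This restriction is a positive
multiple of $(1+|y|^2)^{(1-a)/2}$, $y\in\R^n$, which is convex for $a\le0$ and
for $a=1$. For all other $a$ it is nonconstant and of sublinear growth, hence
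not convex. Thus Assumption~\ref{ass} holds if and only if $p\le0$ or $p=k-l$.

Write a starshaped hypersurface as $|x|=e^{u(\hat x)}$, and let $D$ denote
covariant differentiation on $S^n$. With $W=\sqrt{1+|Du|^2}$ and
$S=(I+Du\otimes Du)^{-1/2}$, the principal curvatures are the eigenvalues of
$e^{-u}W^{-1}(I-SD^2uS)$, and $\spd{\hat x}\nu=W^{-1}$. The equation becomes
\begin{equation}\label{7.2}
F(I-SD^2uS)=\phi\,e^{-\e u}W^{1-a}.
\end{equation}
Let $u,\tilde u\in C^2(S^n)$ be admissible solutions for the data
$\phi,\tilde\phi$. Comparing the two equations at the extrema of $u-\tilde u$,
we find
\begin{equation}\label{7.3}
\e\sup|u-\tilde u|\le\sup|\log\phi-\log\tilde\phi|.
\end{equation}
This proves uniqueness. Taking $\tilde u=0$ and $\tilde\phi=F(1,\dots,1)$, it
also gives a $C^0$-estimate.

Let $u$ be a smooth admissible solution. At a positive maximum of $|Du|^2$ we
choose an orthonormal frame such that $u_1=|Du|$ and $D^2u$ is diagonal. This is
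possible because $u_{1i}=0$ for all $i$. At this point $D_1S=0$, $D_1W=0$ and
$u_{1ii}\le0$, and the Ricci identity gives
$u_{ii1}=u_{1ii}-(1-\delta_{1i})u_1\le0$. Differentiating \eqref{7.2}, we obtain
\[
0\le-\sum_iF^{ii}S_{ii}^2u_{ii1}=F\cdot(D_1\log\phi-\e u_1).
\]
Hence $\e|Du|\le\sup|D\log\phi|$, and the solution is $\theta$-starshaped with a
controlled $\theta$.

Suppose now that $p\le0$ or $p=k-l$. By Theorem~\ref{T1} and Remark~\ref{R}, $u$
is a priori bounded in $C^2$ and \eqref{7.2} is uniformly elliptic. The equation
is concave in $D^2u$, so the Evans--Krylov and Schauder estimates
\cite[Chapters 6 and 17]{gt} bound all higher derivatives. The linearized
operator has the form $-a^{ij}D_{ij}+b^iD_i+\e F$ with $(a^{ij})>0$, and is
therefore invertible. The method of continuity, applied to the data $\phi^t$,
$0\le t\le1$, and starting from a sphere, yields a smooth admissible solution.

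For any other $p$ we apply Theorem~\ref{T2} to the function \eqref{7.1} with
$\phi=1$. We obtain solutions $M_j$ of \eqref{7.2} for data $\phi_j$ that
converge smoothly to some $\phi>0$. Suppose that there were a starshaped
admissible solution $M\in C^2$ for this $\phi$. By \eqref{7.3} the $M_j$ would
converge uniformly to $M$. Thus $M$ would bound the convex body whose support
function is the function $H_{t_*}$ of Section~\ref{S6}. Being of class $C^2$,
$M$ is touched from inside at every point by a ball of positive radius. All
principal radii of $H_{t_*}$ would then be positive, contrary to \eqref{6.4}.
\qed

\end{document}
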